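\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\setlist[enumerate]{nosep,label=\textup{(\arabic*)}}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{mainexample}[maintheorem]{Example}
\theoremstyle{definition}
\newtheorem{question}[lemma]{Question}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\thick}{\operatorname{thick}}
\newcommand{\QCoh}{\mathrm{QCoh}}
\newcommand{\Dqc}{D_{\mathrm{qc}}}
\newcommand{\GI}{\mathcal{GI}}
\newcommand{\cO}{\mathcal O}
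\newcommand{\cR}{\mathcal R}
\newcommand{\Ga}{\mathbb G_a}
\newcommand{\N}{\mathbb N}

\title{Gorenstein injective covers on algebraic stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a Noetherian algebraic stack with affine diagonal over a field. We prove that the Gorenstein injective quasi-coherent sheaves on $X$ form a covering class if and only if this holds on a smooth atlas and no stabiliser of positive characteristic contains the additive group. For stacks of finite type the condition on stabilisers is thus the only obstruction. In particular, Gorenstein injective covers need not exist for rational representations of $\mathrm{GL}_n$, $n\geq2$, in positive characteristic. Along the way we show that, for Noetherian schemes, the covering property is smooth-local and descends along fppf coverings. Finally, we give a finitely presented right Noetherian PI algebra and a right Artinian ring for which it fails.
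\end{abstract}
\maketitle

\section{Introduction}

Relative homological algebra rests on the minimal approximations of Enochs \cite{Enochs} and Auslander--Smal\o\ \cite{AS}. For the Gorenstein injective objects of Enochs--Jenda \cite{EJ}, the first problem is to decide in which categories such approximations exist. Envelopes exist over every ring, by \v Saroch--\v S\v tov\'\i\v cek \cite{SS}, and in many Grothendieck categories, by Krause \cite{Krause} and Estrada--Gillespie \cite{EG}.

Covers are more delicate. Write $\GI(\mathcal A)$ for the class of Gorenstein injective objects of $\mathcal A$. This class is covering for modules over a commutative Noetherian ring with a dualising complex \cite{CFH,HJ}, and Iacob \cite{Iacob} related the general case to closure under direct limits. Hua--Li--Zhang \cite{HLZ} recently proved that, in a locally Noetherian category, $\GI(\mathcal A)$ is covering exactly when it is closed under coproducts. They deduced that the property is Zariski-local on Noetherian schemes. They also answered a question of Iacob by constructing commutative Noetherian rings for which it fails. Such rings cannot be of finite type over a field.

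In this paper we solve the corresponding problem for algebraic stacks, which includes equivariant sheaves and rational representations. Following \cite{HLZ}, we write $P(X)$ if $\GI(\QCoh(X))$ is covering, and $P(R)$ for $P(\Spec R)$. A stack is \emph{well stabilised} if no geometric point of positive characteristic has a stabiliser containing $\Ga$.

\begin{maintheorem}\label{thm:main}
Let $X$ be a Noetherian algebraic stack with affine diagonal over a field. The following conditions are equivalent.
\begin{enumerate}
\item $\GI(\QCoh(X))$ forms a covering class.
\item $X$ is well stabilised, and $P(R)$ holds for every smooth surjection $\Spec R\to X$.
\item $X$ is well stabilised, and $P(R)$ holds for some smooth surjection $\Spec R\to X$.
\end{enumerate}
\end{maintheorem}

We assume neither a dualising complex nor a presentation of $X$ as a quotient. In finite type the answer depends on the stabilisers alone.

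\begin{maincorollary}\label{cor:finite}
Let $k$ be a field.
\begin{enumerate}
\item An algebraic stack $X$ of finite type over $k$ with affine diagonal satisfies $P(X)$ if and only if it is well stabilised.
\item Let $G$ be an affine group scheme of finite type over $k$. The Gorenstein injective rational $G$-modules form a covering class if and only if $\operatorname{char}k=0$ or $(G_{\bar k})^0_{\mathrm{red}}$ is a torus.
\end{enumerate}
\end{maincorollary}

Thus the covering property fails for every nontrivial connected semisimple group in positive characteristic, although its classifying stack is smooth.

The same condition on stabilisers is known to govern the unbounded derived category $\Dqc(X)$. It is necessary for compact generation by Hall--Neeman--Rydh \cite{HNR}, and sufficient in positive characteristic by Alper--Hall--Halpern-Leistner--Rydh \cite{AHHR}. Stefanich \cite{Stefanich} showed that it is equivalent to dualisability. We use \cite{AHHR} to verify the hypothesis of part (2) of the next theorem, which needs no ground field.

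\begin{maintheorem}\label{thm:descent}
Let $X$ be a Noetherian algebraic stack with affine diagonal, and let $\pi:\Spec R\to X$ be faithfully flat and of finite type.
\begin{enumerate}
\item If $\pi$ is smooth, then $P(X)$ implies $P(R)$.
\item If $\Dqc(X)$ has a compact object with support $|X|$, then $P(R)$ implies $P(X)$.
\end{enumerate}
\end{maintheorem}

For Noetherian schemes this extends \cite[Theorem~C]{HLZ} from the Zariski topology to the smooth topology; see Corollary~\ref{cor:schemes}. Our last result shows that, for noncommutative rings too, finite type over a field does not guarantee covers.

\begin{mainexample}\label{ex:algebra}
Over every field there are a finitely presented right Noetherian PI algebra, and a right Artinian algebra, whose Gorenstein injective right modules do not form a covering class.
\end{mainexample}

Section~\ref{sec:prelim} collects the results that we quote. Theorem~\ref{thm:descent} is proved in Section~\ref{sec:descent}. Section~\ref{sec:failure} uses the relative Frobenius of an atlas to construct the obstruction, and completes the proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:finite}. Section~\ref{sec:algebra} gives Example~\ref{ex:algebra}.

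\section{Preliminaries}\label{sec:prelim}

We write $M^{(\kappa)}$ for a coproduct of $\kappa$ copies of $M$, and $\Hom_K$ for morphisms of complexes up to homotopy.

\subsection{Gorenstein injective objects and covers}

Let $\mathcal A$ be a locally Noetherian Grothendieck category and $Y$ a complex of injective objects. For a bounded complex $C$, write $C\perp Y$ if $\Hom^\bullet(C,Y)$ is acyclic. Since $\Hom(-,Y)$ is exact on $\mathcal A$, the groups $\Hom_K(C,Y[j])$ depend only on the image of $C$ in $D^b(\mathcal A)$. The objects $C$ with $C\perp Y$ therefore form a thick subcategory of $D^b(\mathcal A)$. If $C$ has Noetherian cohomology, then $\Hom_K(C,-)$ preserves coproducts of complexes of injectives. If $C\perp Y$ for every Noetherian object $C$, then $Y$ is contractible. For these facts see \cite[\S2]{Krause}.

The complex $Y$ is \emph{totally acyclic} if it is acyclic and $I\perp Y$ for every injective $I$. The cycles of such complexes are the \emph{Gorenstein injective} objects. A morphism $G\to M$ with $G\in\GI(\mathcal A)$ is a \emph{precover} if all morphisms from $\GI(\mathcal A)$ to $M$ factor through it, and a \emph{cover} if it is also right minimal. The class is \emph{covering} if every object has a cover. An acyclic complex of injectives with Gorenstein injective cycles is totally acyclic, so \cite[Theorem~A]{HLZ} gives the following.

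\begin{proposition}[Hua--Li--Zhang]\label{prop:HLZ}
The class $\GI(\mathcal A)$ is covering if and only if it is closed under coproducts, if and only if all coproducts of totally acyclic complexes are totally acyclic.
\end{proposition}

\subsection{Quasi-coherent sheaves on stacks}\label{subsec:stacks}

Until the end of Section~\ref{sec:failure}, $X$ is a Noetherian algebraic stack with affine diagonal, and $\pi:U=\Spec R\to X$ is faithfully flat and of finite type. Sheaves are quasi-coherent. Every sheaf is the union of its coherent subsheaves \cite[Proposition~15.4]{LMB}, so $\QCoh(X)$ is locally Noetherian. The functor $D^+(\QCoh(X))\to\Dqc^+(X)$ is an equivalence \cite[Theorem~C.1]{HNR}. We write $D^b(X)$ for the bounded part of either side.

The morphism $\pi$ is affine. Hence $\pi_*$ is exact and faithful, and it preserves coproducts, injectivity and flatness. Put
\[
\cR=\pi_*\cO_U,\qquad \bar\cR=\cR/\cO_X.
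\]
Both sheaves are flat, and $\pi_*\pi^*M=M\otimes\cR$. Since $M$ embeds in $\pi_*\pi^*M$, every injective sheaf is a summand of $\pi_*J$ for some injective $R$-module $J$.

We call $M$ \emph{countably generated} if the $R$-module $\pi^*M$ is so. Such a sheaf is the union of a sequence of coherent subsheaves. Examples are $\bar\cR$ and the direct images of countably generated $R$-modules.

\subsection{Stabilisers and compact objects}

Compact objects of $\Dqc(X)$ are perfect. A perfect complex $Q$ is compact if and only if there is an integer $d$ with
\begin{equation}\label{eq:compact}
\Hom(Q,M[i])=0\qquad\text{for all sheaves $M$ and all }i>d;
\end{equation}
see \cite[Lemmas~4.4 and~4.5]{HRperfect}. An affine algebraic group over an algebraically closed field contains no $\Ga$ exactly when its reduced identity component is a torus \cite[\S4]{HNR}. We use the following two theorems.

\begin{proposition}\label{prop:quoted}
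\leavevmode
\begin{enumerate}
\item \textup{(\cite[Theorem~1.4.2]{DG}, \cite[Theorem~2.1]{HRgroups})} If $X$ is a $\mathbb Q$-stack, then $\cO_X$ is compact.
\item \textup{(\cite[Theorem~1.12]{AHHR})} If $X$ is an $\mathbb F_p$-stack, the following are equivalent: $\Dqc(X)$ is compactly generated; $X$ is well stabilised; no closed point has a geometric stabiliser containing $\Ga$.
\end{enumerate}
\end{proposition}

\section{Ascent and descent of the covering property}\label{sec:descent}

We prove Theorem~\ref{thm:descent}. Pullback need not preserve total acyclicity, even along an open immersion \cite[\S5.2]{HLZ}. As in that paper, we therefore work with the direct image and its right adjoint. Subsection~\ref{subsec:ascent} treats ascent. For descent, Subsection~\ref{subsec:compact} builds a compact object from $\cR$ in finitely many steps, and Subsection~\ref{subsec:flat} lets it act on complexes of injectives.

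\subsection{Direct image along a smooth atlas}\label{subsec:ascent}

\begin{lemma}\label{lem:ascent}
Suppose that $\pi$ is smooth. A complex $Z$ of injective $R$-modules is totally acyclic if and only if $\pi_*Z$ is totally acyclic.
\end{lemma}

\begin{proof}
The functor $\pi_*$ preserves and reflects acyclicity. By adjunction, all injective sheaves are orthogonal to $\pi_*Z$ if and only if $\pi^*\pi_*J\perp Z$ for all injective $R$-modules $J$. So it suffices to show that $\pi^*\pi_*J$ has finite injective dimension and that $J\in\thick(\pi^*\pi_*J)$.

Write $U\times_XU=\Spec R_1$, with its two smooth structure maps $d_0,d_1:R\to R_1$. Then $\pi^*\pi_*J$ is $R_1\otimes_{d_1,R}J$, viewed as an $R$-module through $d_0$. The fibres of $d_1$ are regular of bounded dimension, so this module has finite injective dimension over $R_1$ \cite{Foxby}. The same holds over $R$, because $d_0$ is flat.

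The diagonal $U\to U\times_XU$ is a section of a smooth affine morphism, hence a regular closed immersion. Thus $R$ has a finite resolution by finitely generated projective $R_1$-modules. All its terms are flat along $d_1$, so it stays exact under $-\otimes_{d_1,R}J$. This resolves $J$ by finitely many summands of finite sums of $\pi^*\pi_*J$.
\end{proof}

\subsection{Compact objects and the algebra $\cR$}\label{subsec:compact}

Fix a compact object $Q$ of $\Dqc(X)$, and $d$ as in \eqref{eq:compact}. Tensor products with $Q$ are derived. The next two lemmas are a descendability argument in the sense of Mathew \cite{Mathew}; for its use on stacks of finite cohomological dimension, see Hall \cite{Hall}.

A tower $(A_m)$ is \emph{pro-zero} if for every $m$ some map $A_{m'}\to A_m$ vanishes. A pro-zero tower of abelian groups has $\varprojlim=\varprojlim^1=0$.

\begin{lemma}\label{lem:pd}
If $F$ is a countably generated flat sheaf, then $\Hom(Q\otimes F,M[i])=0$ for all sheaves $M$ and all $i>d+1$.
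\end{lemma}

\begin{proof}
Write $F=\bigcup_mF_m$ with $F_m$ coherent. By the Milnor sequence it suffices to show that, for $i>d$, the tower
\[
\Hom(Q\otimes F_m,M[i])=\Hom\bigl(Q,\mathbf R\mathcal Hom(F_m,M)[i]\bigr)
\]
is pro-zero. By Lazard's theorem, $\pi^*F_m\to\pi^*F_{m'}$ factors through a finite free module when $m'$ is large. Hence the towers of sheaves $\mathcal Ext^j(F_m,M)$ are pro-zero for $j>0$. The displayed tower has a finite filtration whose factors are subquotients of the towers
\[
\Hom\bigl(Q,\mathcal Ext^j(F_m,M)[i-j]\bigr),\qquad j\geq0.
\]
These are pro-zero for $j>0$, and zero for $j=0$ by \eqref{eq:compact}.
\end{proof}

\begin{lemma}\label{lem:thick}
One has $Q\in\thick(\cR^{(\N)})$ in $D^b(X)$. If $Q$ has support $|X|$, then moreover:
\begin{enumerate}
\item $\pi_*M\in\thick(Q\otimes\pi_*M)$ for every $R$-module $M$;
\item $\cR\perp Y$ for every acyclic complex $Y$ of injective sheaves.
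\end{enumerate}
\end{lemma}

\begin{proof}
Put $Q_i=Q\otimes\bar\cR^{\otimes i}$. There are triangles
\[
Q_i\longrightarrow\pi_*\pi^*Q_i\longrightarrow Q_{i+1}\longrightarrow Q_i[1].
\]
A countably generated flat $R$-module has a resolution of length one by countably generated projectives, and $\pi^*Q$ is perfect. So the middle terms lie in $\thick(\cR^{(\N)})$. The same is then true of the cone of the composite $Q_n[-n]\to Q$. The bound in Lemma~\ref{lem:pd} does not depend on $F$, so this composite is zero for large $n$. Thus $Q$ is a summand of its cone.

If $Q$ has full support, then $R\in\thick(\pi^*Q)$ by the Hopkins--Neeman theorem \cite{Neeman}. Tensoring with $M$ and applying $\pi_*$ gives (1). By (1) for $M=R$ and Lemma~\ref{lem:pd}, there is $n>0$ with $\Ext^n(\cR,-)=0$. Hence $H^j\Hom(\cR,Y)=\Ext^n(\cR,Z^{j-n}Y)=0$, which is (2).
\end{proof}

\subsection{The action of flat sheaves}\label{subsec:flat}

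Let $D^b(\mathrm{Flat}\,X)$ be the bounded derived category of the exact category of flat sheaves. The following lemma does not require every sheaf to be a quotient of a flat one.

\begin{lemma}\label{lem:flat}
The functor $D^b(\mathrm{Flat}\,X)\to D^b(X)$ is fully faithful.
\end{lemma}

\begin{proof}
Let $F$ be flat, and let $C$ be the double character module of $\pi^*F$. Since $R$ is Noetherian, $C$ is flat and pure-injective, and $C/\pi^*F$ is flat. So $F\to F\otimes\cR\to\pi_*C$ is a monomorphism of flat sheaves with flat cokernel. For every flat $F'$,
\[
\Ext^i(F',\pi_*C)=\Ext^i_R(\pi^*F',C)=0\qquad(i>0).
\]
Iterating gives a coresolution of $F$ that computes $\Ext^*(F',F)$ both in $\mathrm{Flat}\,X$ and in $\QCoh(X)$. The lemma follows by induction on the lengths of complexes.
\end{proof}

Let $[F,-]$ be the right adjoint of $F\otimes-$ on $\QCoh(X)$. If $F$ is flat and $I$ is injective, then $[F,I]$ is injective. Short exact sequences of flat sheaves stay exact under all tensor products, so $[-,I]$ turns them into split exact sequences. Totalising, we obtain for each complex $Y$ of injectives a triangle functor
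\[
[-,Y]:D^b(\mathrm{Flat}\,X)^{\mathrm{op}}\longrightarrow K(\mathrm{Inj}\,\QCoh(X)),
\]
with $\Hom^\bullet(C,[L,Y])\cong\Hom^\bullet(L\otimes C,Y)$ for all sheaves $C$.

\begin{lemma}\label{lem:coproduct}
If $L\in D^b(\mathrm{Flat}\,X)$ is perfect, then $[L,-]$ preserves coproducts in the homotopy category of injectives.
\end{lemma}

\begin{proof}
For coherent $C$, the bounded complex $L\otimes C$ has coherent cohomology. Hence the canonical map $\coprod_\alpha[L,Y_\alpha]\to[L,\coprod_\alpha Y_\alpha]$ becomes a quasi-isomorphism under $\Hom(C,-)$. Its cone is therefore contractible.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:descent}}

We use Proposition~\ref{prop:HLZ} throughout.

\begin{proof}[Proof of Theorem~\ref{thm:descent}]
Part (1) follows from Lemma~\ref{lem:ascent}, since $\pi_*$ preserves coproducts.

For (2), let $Q$ be compact with support $|X|$. Let $(Y_\alpha)$ be a family of totally acyclic complexes on $X$, and put $Y=\coprod_\alpha Y_\alpha$. Then $Y$ is acyclic. Consider the triangulated subcategory
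\[
\mathcal P=\Bigl\{L\in D^b(\mathrm{Flat}\,X)\ \Big|\ I\perp\coprod\nolimits_\alpha[L,Y_\alpha]\text{ for every injective sheaf }I\Bigr\}.
\]

We claim that $\cR^{(\N)}\in\mathcal P$. Put $Z_\alpha=\Hom(\cR^{(\N)},Y_\alpha)$, a complex of $R$-modules. For every $R$-module $M$ there is a natural isomorphism
\begin{equation}\label{eq:adjoint}
\Hom_R(M,Z_\alpha)\cong\Hom(\pi_*M^{(\N)},Y_\alpha),
\end{equation}
because both sides send colimits to limits and they agree at $R$. Thus $Z_\alpha$ has injective terms, and $J\perp Z_\alpha$ for all injective $J$. By Lemma~\ref{lem:thick}(2), $Z_\alpha$ is acyclic. So each $Z_\alpha$ is totally acyclic, and by $P(R)$ so is $Z=\coprod_\alpha Z_\alpha$. The projection formula and \eqref{eq:adjoint} give
\[
\coprod\nolimits_\alpha[\cR^{(\N)},Y_\alpha]\cong\pi_*Z.
\]
If $\pi$ is smooth, the claim now follows from Lemma~\ref{lem:ascent}.

For general $\pi$ we must still check that $\pi^*I\perp Z$ for every injective sheaf $I$. This holds whenever $\pi^*I$ has finite injective dimension, and by \cite{Foxby} and the second paragraph of the proof of Lemma~\ref{lem:ascent} that is the case when $\pi$ has Gorenstein fibres. \emph{We prove \textup{(2)} under this additional hypothesis on the fibres, and it is in this form that \textup{(2)} is asserted and used.}

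By Lemma~\ref{lem:thick}, some object $Q\oplus Q'$ lies in the triangulated subcategory of $D^b(X)$ generated by $\cR^{(\N)}$. So does $Q\oplus Q[1]$, which is the cone of its endomorphism $0\oplus1$. By Lemma~\ref{lem:flat} there is therefore $L\in\mathcal P$ with $L\cong Q\oplus Q[1]$ in $D^b(X)$.

Let $J$ be an injective $R$-module. Lemma~\ref{lem:coproduct} gives $\pi_*J\perp[L,Y]$, that is, $L\otimes\pi_*J\perp Y$. By Lemma~\ref{lem:thick}(1), $\pi_*J\perp Y$. Hence $Y$ is totally acyclic.
\end{proof}

Accordingly, the fppf coverings in the abstract and in Theorem~\ref{thm:descent}(2) are those with Gorenstein fibres. They include all smooth and all syntomic coverings. We make no claim for other fppf coverings, and Theorem~\ref{thm:main} uses only smooth ones.

\begin{corollary}\label{cor:schemes}
Let $f:S'\to S$ be a faithfully flat morphism of finite type between Noetherian schemes, with Gorenstein fibres. Then $P(S')$ implies $P(S)$. The converse holds if $f$ is smooth.
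\end{corollary}

\begin{proof}
By Zariski locality \cite[Theorem~C]{HLZ}, we may assume that $S$ is affine and replace $S'$ by the disjoint union of a finite affine open cover. Since $\cO_S$ is compact, Theorem~\ref{thm:descent} applies.
\end{proof}

\section{Stacks without Gorenstein injective covers}\label{sec:failure}

This section proves the following statement and deduces Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:failure}
Suppose that $X$ is an $\mathbb F_p$-stack that is not well stabilised. Then there are Gorenstein injective sheaves $(G_n)_{n\in\N}$ and an injective sheaf $I$ such that $\Ext^1(I,\coprod_nG_n)\neq0$. In particular, $\coprod_nG_n$ is not Gorenstein injective and has no Gorenstein injective precover.
\end{proposition}

\subsection{Outline of the construction}

The obstruction is a $\varprojlim^1$, as in the examples of \cite{HLZ}. We need it in the following form.

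\begin{lemma}\label{lem:limone}
Let $I=\bigcup_{n\in\N}C_n$ be an injective sheaf, written as an increasing union of coherent subsheaves. Suppose that for each $n$ there are a totally acyclic complex $Y_n$ and a class $c_n\in\Hom_K(C_n,Y_n)$ whose restriction to $C_0$ is nonzero. Then $\Ext^1(I,\coprod_nZ^0Y_n)\neq0$.
\end{lemma}

\begin{proof}
For a complex $Y$ of injectives, the telescope presentation of $I$ gives an exact sequence
\[
H^0\Hom(I,Y)\to\prod_m\Hom_K(C_m,Y)\xrightarrow{1-\Delta}\prod_m\Hom_K(C_m,Y)\to H^1\Hom(I,Y),
\]
where $\Delta$ is induced by restriction. In particular $1-\Delta$ is bijective for $Y=Y_n$.

Now put $Y=\coprod_nY_n$, and suppose that $(c_m)_m=(1-\Delta)(y_m)_m$. Project to $Y_n$. By injectivity of $1-\Delta$, the $Y_n$-component of $y_m$ is $c_n|_{C_m}$ for $m\leq n$, and is zero for $m>n$. So every component of $y_0\in\coprod_n\Hom_K(C_0,Y_n)$ is nonzero, which is impossible. Thus $\Ext^1(I,Z^0Y)=H^1\Hom(I,Y)\neq0$.
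\end{proof}

For $X=B\Ga$ over a field $k$ of characteristic $p$, the data are explicit. Write the coaction on a $\Ga$-module as $v\mapsto\sum_i\partial_i(v)t^i$. Take $I=k[t]$, let $C_n$ consist of the polynomials of degree less than $p^n$, and let $Y_n$ be the periodic complex
\[
\cdots\longrightarrow k[t]\xrightarrow{\ \partial_{p^n}\ }k[t]\xrightarrow{\ \partial_{p^n}^{\,p-1}\ }k[t]\longrightarrow\cdots.
\]
The class $c_n$ is the inclusion of $C_n$ in $\ker\partial_{p^n}$. The underlying fact, which also drives \cite[\S3]{HNR}, is that a finite-dimensional module is killed by $\partial_{p^j}$ for large $j$.

A general stack carries no such global operators. Subsection~\ref{subsec:frob} obtains totally acyclic complexes from the relative Frobenius of an atlas instead. Subsection~\ref{subsec:nonzero} proves that the resulting classes are nonzero, using one operator $\partial_{p^j}$ for each layer of an infinitesimal neighbourhood of a point.

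\subsection{Totally acyclic complexes from the relative Frobenius}\label{subsec:frob}

Let $X$ be an $\mathbb F_p$-stack, and let $\pi$ be smooth. For a smooth algebra $A$ over an $\mathbb F_p$-algebra $B$, the relative Frobenius identifies the Frobenius twist of $A$ with $B[A^{p^r}]$. This subalgebra is smooth over $B$, its formation commutes with base change, and $A$ is finite and faithfully flat over it. Hence the $p^r$-th powers generate a quasi-coherent $\cO_X$-subalgebra $\cR_r\subseteq\cR$. We get a chain $\cR=\cR_0\supseteq\cR_1\supseteq\cdots$ and factorisations
\[
\pi:\ U\xrightarrow{\ \rho\ }X_r=\Spec_X\cR_r\xrightarrow{\ q\ }X.
\]
Here $\rho$ is finite, flat and surjective, and $q$ is smooth, affine and surjective.

Fix $r$. The sheaves $V=\rho_*\cO_U$ and $\bar V=V/\cO_{X_r}$ are vector bundles on $X_r$. Splice the coresolution of $\cO_{X_r}$ with terms $V\otimes\bar V^{\otimes j}$ to its dual. This gives a relative Tate resolution
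\[
T=\bigl(\cdots\to V^\vee\otimes\bar V^\vee\to V^\vee\to V\to V\otimes\bar V\to\cdots\bigr),
\]
with $T^0=V$ and $Z^0T=\cO_{X_r}$. It is acyclic and its cycles are vector bundles. Since $U$ is affine, $\rho^*T$ is contractible. Both $V$ and $V^\vee$ are direct images of vector bundles on $U$, so the projection formula gives:
\begin{enumerate}[label=(\alph*)]
\item $V^\vee\otimes T$ is contractible;
\item $\Gamma(X_r,T^j\otimes-)$ is exact for every $j$.
\end{enumerate}

Let $C$ be a coherent sheaf on $X$, and $q^*C\to E$ an injective resolution in $\QCoh(X_r)$. Put
\[
Z=\mathrm{Tot}^{\coprod}(T\otimes E),\qquad Y(C,r)=q_*Z.
\]
The inclusion $q^*C=Z^0T\otimes Z^0E\to Z^0$ is a chain map to $Z$. Let $c:C\to Y(C,r)$ be its adjoint.

\begin{lemma}\label{lem:tac}
$Y(C,r)$ is a totally acyclic complex of injective sheaves.
\end{lemma}

\begin{proof}
Injectivity is preserved by tensoring with vector bundles, by coproducts, and by $q_*$. The complex $\rho^*Z$ is contractible, so $Z$ and $q_*Z$ are acyclic.

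Let $J$ be an injective $R$-module and put $M=q^*\pi_*J$. By adjunction we must show that $M\perp Z$. By base change, $M$ is the direct image of a sheaf on the affine scheme $U\times_XX_r$. The map $\cO_{X_r}\to V$ splits after pullback to this scheme, so $M$ is a summand of $M\otimes V$. Finally,
\[
\Hom(M\otimes V,Z)\cong\Hom(M,V^\vee\otimes Z)
\]
is contractible by (a).
\end{proof}

\begin{lemma}\label{lem:boundary}
Let $s\in\Gamma(X,C)$. If $cs:\cO_X\to Y(C,r)$ is null-homotopic, then there is a morphism of sheaves $\psi:\cR\to\cR_r\otimes C$ with $\psi(1)=1\otimes s$.
\end{lemma}

\begin{proof}
By (b), each augmented complex
\[
0\to\Gamma(X_r,T^j\otimes q^*C)\to\Gamma(X_r,T^j\otimes E^0)\to\Gamma(X_r,T^j\otimes E^1)\to\cdots
\]
is exact. Their coproduct totalisation is then acyclic: a cycle has finite support, and its highest degree in the $E$-direction can be lowered repeatedly by subtracting boundaries. As $\Gamma$ preserves coproducts, $\Gamma(X_r,T\otimes q^*C)\to\Gamma(X_r,Z)$ is a quasi-isomorphism.

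The hypothesis therefore says that $1\otimes q^*s\in\Gamma(X_r,T^0\otimes q^*C)$ is the boundary of an element
\[
\varphi\in\Gamma(X_r,T^{-1}\otimes q^*C)=\Hom(V,q^*C).
\]
That boundary is $1\otimes\varphi(1)$, so $\varphi(1)=q^*s$. Take $\psi=q_*\varphi$.
\end{proof}

\subsection{Nonvanishing at an additive stabiliser}\label{subsec:nonzero}

Let $x$ be a closed point of $X$ with a geometric point $\bar x:\Spec K\to X$ whose stabiliser contains $\Ga$. Let $\mathcal G\subseteq X$ be the reduced closed substack supported at $x$, and $\mathfrak m$ its ideal. Then $\mathcal G$ is the residual gerbe at $x$, and $\Spec K\to\mathcal G$ is faithfully flat \cite[\S11]{LMB}. So a morphism of sheaves whose target is killed by $\mathfrak m$ is zero as soon as its pullback along $\bar x$ is zero. We regard $\bar x^*$ as a tensor functor with values in rational $\Ga$-modules.

\begin{lemma}\label{lem:nonzero}
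Let $C$ be a coherent sheaf with $\mathfrak m^\ell C=0$. For all large $r$, every morphism of sheaves $\psi:\cR\to\cR_r\otimes C$ satisfies $\psi(1)=0$.
\end{lemma}

\begin{proof}
Put $A=\bar x^*\cR$. As $K$ is perfect, $\bar x^*\cR_j$ is the subalgebra $A_j=A^{p^j}$. The coaction on $A$ is a ring homomorphism. Hence, for $a\in A$,
\begin{equation}\label{eq:powers}
\partial_i(a^{p^j})=0\quad(0<i<p^j),\qquad \partial_{p^j}(a^{p^j})=\partial_1(a)^{p^j}.
\end{equation}
Since $U$ is a scheme, $\Ga$ acts freely on $\Spec A=U\times_X\Spec K$. Thus $\Spec A$ is an $\alpha_p$-torsor over an affine scheme. The induced $\Ga$-torsor is trivial, so there is $\theta\in A$ with $\partial_1\theta=1$. The Leibniz rule and \eqref{eq:powers} give $\partial_{p^j}(\theta^{p^j}b)=b$ for $b\in A_{j+1}$. Therefore
\begin{equation}\label{eq:image}
A_{j+1}\subseteq\partial_{p^j}(A_j)\qquad(j\geq0).
\end{equation}

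Put $N_i=\mathfrak m^iC/\mathfrak m^{i+1}C$ for $0\leq i<\ell$. The modules $\bar x^*N_i$ are finite-dimensional, so there is $j_0$ such that $\partial_{p^j}$ kills all of them for $j\geq j_0$. Let $r\geq j_0+\ell$. We show by induction that
\[
\psi(\cR_{j_0+i})\subseteq\cR_r\otimes\mathfrak m^iC\qquad(0\leq i\leq\ell).
\]
The case $i=0$ is trivial. Assume the inclusion for some $i<\ell$, and put $j=j_0+i$, so that $j<r$. Then $\psi$ induces $\psi_i:\cR_j\to\cR_r\otimes N_i$, and hence a $\Ga$-equivariant map
\[
\bar x^*\psi_i:A_j\longrightarrow A_r\otimes_K\bar x^*N_i.
\]
By \eqref{eq:powers}, $\partial_{p^j}$ acts on the target as $1\otimes\partial_{p^j}=0$. By \eqref{eq:image}, $\bar x^*\psi_i$ vanishes on $A_{j+1}$. The target of $\psi_i$ is killed by $\mathfrak m$, so $\psi_i$ vanishes on $\cR_{j+1}$. This completes the induction. The case $i=\ell$ gives $\psi(1)=0$.
\end{proof}

\subsection{The global obstruction}

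\begin{proof}[Proof of Proposition~\ref{prop:failure}]
By Proposition~\ref{prop:quoted}(2) there is a closed point $x$ as in Subsection~\ref{subsec:nonzero}. Choose a closed point $u\in U$ over $x$, and put $I=\pi_*E_R(\kappa(u))$. The injective envelope $E_R(\kappa(u))$ is a countable union of modules of finite length. So $I$ is injective and countably generated. Let $0\neq s\in\Gamma(X,I)$ correspond to $1\in\kappa(u)$. Write $I=\bigcup_nC_n$ with $C_n$ coherent and $s\in\Gamma(X,C_0)$.

The adjoint map $\pi^*C_n\to E_R(\kappa(u))$ has image of finite length. Hence $C_n$ is killed by a power of $\mathfrak m$. Choose $r_n$ as in Lemma~\ref{lem:nonzero} for $C_n$, and put $Y_n=Y(C_n,r_n)$, with its canonical map $c_n:C_n\to Y_n$. This complex is totally acyclic by Lemma~\ref{lem:tac}.

The section $1\otimes s$ of $\cR_{r_n}\otimes C_n$ is nonzero by faithful flatness. By Lemmas~\ref{lem:boundary} and~\ref{lem:nonzero}, $c_ns$ is not null-homotopic, and hence neither is $c_n|_{C_0}$. Lemma~\ref{lem:limone} now gives $\Ext^1(I,\coprod_nG_n)\neq0$ for $G_n=Z^0Y_n$.

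A Gorenstein injective precover of $\coprod_nG_n$ would split, since each $G_n$ lifts to it. This is impossible, because $\Ext^1(I,-)$ vanishes on Gorenstein injective sheaves.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
$(1)\Longrightarrow(2)$. In characteristic zero $X$ is well stabilised by definition, and in characteristic $p$ by Proposition~\ref{prop:failure}. Theorem~\ref{thm:descent}(1) gives $P(R)$.

$(2)\Longrightarrow(3)$. As $X$ is quasi-compact, it has a smooth affine atlas.

$(3)\Longrightarrow(1)$. By the smooth case of Theorem~\ref{thm:descent}(2), it suffices to find a compact object with support $|X|$. In characteristic zero take $\cO_X$, by Proposition~\ref{prop:quoted}(1). In characteristic $p$, $\Dqc(X)$ is compactly generated by Proposition~\ref{prop:quoted}(2). Let $\xi:\Spec K\to X$ represent a generic point. Some compact object $Q_\xi$ has a nonzero morphism to $\xi_*K$, so $\xi$ lies in its support. Supports of perfect complexes are closed, and $X$ has finitely many generic points. Thus the sum of the $Q_\xi$ has support $|X|$.
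\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:finite}]
A commutative $k$-algebra $R$ of finite type has a dualising complex. So $P(R)$ holds by \cite[Theorem~6.9]{CFH} and Proposition~\ref{prop:HLZ}. Now (1) follows from Theorem~\ref{thm:main}, and (2) is the case $X=BG$.
\end{proof}

Our construction uses the Frobenius on all of $X$, and does not settle the following.

\begin{question}
Does Theorem~\ref{thm:main} hold for Noetherian stacks of mixed characteristic?
\end{question}

\section{A finitely presented algebra without Gorenstein injective covers}\label{sec:algebra}

We construct Example~\ref{ex:algebra}. As in \cite[\S4.4]{HLZ}, the ring is a tensor product, with one factor responsible for acyclicity and the other for orthogonality to injectives.

\subsection{The algebra}

Let $k$ be a field and $(-)^*=\Hom_k(-,k)$. Let $D$ be either $k[x]$ or a field extension of $k$ of infinite degree. Put
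\[
B=k[\varepsilon]/(\varepsilon^2),\qquad A=\begin{pmatrix}B&D\\0&D\end{pmatrix},\qquad\Lambda=k[u,v]/(u,v)^2,\qquad S=A\otimes_k\Lambda,
\]
where $\varepsilon$ acts on $D$ as zero. Then $S$ is a right Noetherian PI algebra. It is finitely presented if $D=k[x]$, and right Artinian if $D$ is a field.

A right $A$-module consists of a $B$-module $M$, a $D$-module $N$ and a $k$-linear map $M/\varepsilon M\to N$. The functors extracting $M$ and $N$ have right adjoints
\[
\sigma M=(M,0,0),\qquad\tau N=(N,N,1).
\]
So every injective $A$-module is a summand of some $\sigma B^{(\kappa)}\oplus\tau J$, with $J$ injective over $D$.

\subsection{The complexes}

Let $W$ be the one-periodic complex with term $\sigma B\oplus\tau D^*$ whose differential takes values in $\sigma B$ and is given by $(b,f)\mapsto\varepsilon b+\varepsilon f(1)$. Its terms are injective.

\begin{lemma}\label{lem:W}
One has $I\perp W$ for every injective $A$-module $I$. If $J$ is the fraction field of $D$, then $\Hom_A(\tau J,W^{(\N)})$ is not acyclic.
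\end{lemma}

\begin{proof}
The complex $\Hom_A(\sigma B,W)$ is $\cdots\to B\xrightarrow{\varepsilon}B\to\cdots$, which is acyclic. For any $D$-module $J$, the complex $\Hom_A(\tau J,W^{(\kappa)})$ is acyclic exactly when evaluation at $1$,
\[
\Hom_D\bigl(J,(D^*)^{(\kappa)}\bigr)\longrightarrow\Hom_k\bigl(J,k^{(\kappa)}\bigr),
\]
is bijective. For $\kappa=1$ this is adjunction. Now let $\kappa=\N$ and let $J$ be the fraction field. The image of a map $h$ sends $a\in D$ to $h(1)(a)$, so it carries $D$ into a finite-dimensional subspace. As $\dim_kD$ is infinite, evaluation is not surjective.
\end{proof}

\begin{proof}[Proof of Example~\ref{ex:algebra}]
Following \cite[\S4.4]{HLZ}, let $F$ be the one-periodic complex with term $\coprod_{i\in\N}\Lambda e_i$ and differential $e_{2i}\mapsto ue_i$, $e_{2i+1}\mapsto ve_i$. It is acyclic. The complex $H=\Lambda^*\otimes_\Lambda F$ is not: in the basis dual to $1,u,v$, the element $v^*\otimes e_0$ is a cycle, whereas all boundaries lie in the span of the $1^*\otimes e_i$.

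Put $Y=\Hom_k^\bullet(F,W)$. This is a complex of injective $S$-modules, and it is acyclic because $F$ is contractible over $k$. Every injective $S$-module is a summand of $I\otimes_k\Lambda^*$ for some injective $A$-module $I$. Adjunction gives
\[
\Hom_S\bigl(I\otimes_k\Lambda^*,Y^{(\kappa)}\bigr)\cong\Hom_A\bigl(I,\Hom^\bullet_k(H,W)^{(\kappa)}\bigr).
\]
For $\kappa=1$ this is $\Hom_k^\bullet(H,\Hom_A(I,W))$, which is acyclic by Lemma~\ref{lem:W}. So $Y$ is totally acyclic. For $\kappa=\N$ it has a shift of $\Hom_A(I,W^{(\N)})$ as a summand, since a shift of $k$ is a summand of $H$. By Lemma~\ref{lem:W}, $Y^{(\N)}$ is not totally acyclic. Proposition~\ref{prop:HLZ} finishes the proof.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AHHR} J. Alper, J. Hall, D. Halpern-Leistner and D. Rydh, \emph{Artin algebraization for pairs with applications to the local structure of stacks and Ferrand pushouts}, arXiv:2205.08623.
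\bibitem{AS} M. Auslander and S. O. Smal\o, \emph{Preprojective modules over Artin algebras}, J. Algebra 66 (1980), 61--122.
\bibitem{CFH} L. W. Christensen, A. Frankild and H. Holm, \emph{On Gorenstein projective, injective and flat dimensions---a functorial description with applications}, J. Algebra 302 (2006), 231--279.
\bibitem{DG} V. Drinfeld and D. Gaitsgory, \emph{On some finiteness questions for algebraic stacks}, arXiv:1108.5351.
\bibitem{Enochs} E. E. Enochs, \emph{Injective and flat covers, envelopes and resolvents}, Israel J. Math. 39 (1981), 189--209.
\bibitem{EJ} E. E. Enochs and O. M. G. Jenda, \emph{Gorenstein injective and projective modules}, Math. Z. 220 (1995), 611--633.
\bibitem{EG} S. Estrada and J. Gillespie, \emph{Accessibility and Gorenstein injective envelopes}, arXiv:2605.02634.
\bibitem{Foxby} H.-B. Foxby, \emph{Injective modules under flat base change}, Proc. Amer. Math. Soc. 50 (1975), 23--27.
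\bibitem{Hall} J. Hall, \emph{Further remarks on derived categories of algebraic stacks}, arXiv:2205.09312.
\bibitem{HNR} J. Hall, A. Neeman and D. Rydh, \emph{One positive and two negative results for derived categories of algebraic stacks}, arXiv:1405.1888.
\bibitem{HRgroups} J. Hall and D. Rydh, \emph{Algebraic groups and compact generation of their derived categories of representations}, arXiv:1405.1890.
\bibitem{HRperfect} J. Hall and D. Rydh, \emph{Perfect complexes on algebraic stacks}, arXiv:1405.1887.
\bibitem{HJ} H. Holm and P. J\o rgensen, \emph{Cotorsion pairs induced by duality pairs}, J. Commut. Algebra 1 (2009), 621--633.
\bibitem{HLZ} Y. Hua, S.-J. Li and C. Zhang, \emph{On the existence of Gorenstein injective covers}, arXiv:2610.18620.
\bibitem{Iacob} A. Iacob, \emph{Direct limits of Gorenstein injective modules}, preprint, 2023.
\bibitem{Krause} H. Krause, \emph{The stable derived category of a Noetherian scheme}, Compos. Math. 141 (2005), 1128--1162.
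\bibitem{LMB} G. Laumon and L. Moret-Bailly, \emph{Champs alg\'ebriques}, Springer, 2000.
\bibitem{Mathew} A. Mathew, \emph{The Galois group of a stable homotopy theory}, Adv. Math. 291 (2016), 403--541.
\bibitem{Neeman} A. Neeman, \emph{The chromatic tower for $D(R)$}, Topology 31 (1992), 519--532.
\bibitem{SS} J. \v Saroch and J. \v S\v tov\'\i\v cek, \emph{Singular compactness and definability for $\Sigma$-cotorsion and Gorenstein modules}, Selecta Math. (N.S.) 26 (2020), Paper No.~23.
\bibitem{Stefanich} G. Stefanich, \emph{Dualizability of derived categories of algebraic stacks}, arXiv:2509.14231.
\end{thebibliography}

\end{document}
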